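\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kg}{\mathfrak{g}}
\newcommand{\kf}{\mathfrak{f}}
\newcommand{\km}{\mathfrak{m}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ad}{ad}

\title{A short proof of the local limit theorem\\ on nilpotent Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

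\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the local limit theorem of B\'enard and Breuillard for non-lattice, possibly non-centered, random walks on a simply connected nilpotent Lie group, including its uniformity under two-sided moderate deviations. An elementary $L^2$ argument in the style of Nash shows that the walk is equicontinuous at the diffusive scale. The local theorem then follows from the central limit theorem, with no rate of convergence required.
\end{abstract}

\section{Introduction}

Let $\mu$ be a probability measure on a Lie group $G$, and let $S_N=X_1\cdots X_N$ be a product of independent variables with law $\mu$. A central limit theorem (CLT) describes $S_N$ at the scale at which it spreads. A \emph{local limit theorem} (LLT) goes down to the unit scale: it estimates the probability that $S_N$, suitably recentered, falls in a fixed bounded set. When $G$ is nilpotent and simply connected, a general LLT was proved by B\'enard and Breuillard \cite{BB}. The purpose of this paper is to give a simpler proof of their theorem.

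For $G=\R^d$ the result is classical. If $\mu$ has finite variance and is \emph{non-lattice}, that is, not carried by a coset of a proper closed subgroup, then $\mu^{*N}$ and its Gaussian approximation give the same mass to all translates of a given box, up to $o(N^{-d/2})$ \cite{Sto}. On a non-abelian group there are two new features. Left and right translates of a test function differ, and the rate of decay depends on the mean of $\mu$.

\begin{example}[Heisenberg group]\label{heis}
Let $G$ be the group whose Lie algebra has a basis $e_1,e_2,e_3$ with $e_3=[e_1,e_2]$ central. A centered walk spreads over a box with sides $N^{1/2},N^{1/2},N$, and the LLT is of order $N^{-2}$. If the mean is $e_1$, the commutator of the drift $Ne_1$ with a fluctuation $N^{1/2}e_2$ is $N^{3/2}e_3$, and the order becomes $N^{-5/2}$.
\end{example}

Centered walks on the Heisenberg group were treated by Breuillard \cite{Bre} and by Diaconis and Hough \cite{DH}. The latter introduced a path swap technique, which bounds the Fourier transform of $\mu^{*N}$ by averaging over permutations of the increments. Hough \cite{Hou} extended it to centered walks on all simply connected nilpotent groups. In \cite{BB} it is extended to non-centered walks, and combined with a gradual truncation of the increments, quantitative replacement estimates from \cite{BBclt}, and an approximation by band-limited functions.

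Our proof needs none of these tools and uses no Fourier transform. Apart from standard facts on nilpotent groups, its only outside input is the statement of the CLT, which is needed in any case to formulate the LLT.

\begin{center}$*\quad*\quad*$\end{center}

To state the result, let $G$ be a simply connected nilpotent Lie group of step $s\geq1$. We identify it with its Lie algebra $\kg$ through the exponential map and write the group law as $xy$. Let $\mu_{ab}$ be the image of $\mu$ in $\kg/[\kg,\kg]$. We assume that it has a mean, denoted by $\overline X_\mu$.

\subsection{The central limit theorem}

The \emph{weight filtration} of \cite{BBclt} is given by $\kg^{(0)}=\kg^{(1)}=\kg$ and
\begin{equation}\label{filt}
\kg^{(b+1)}=[\kg,\kg^{(b)}]+[x,\kg^{(b-1)}]\qquad(b\geq1),
\end{equation}
where $x$ is any representative of $\overline X_\mu$. Fix normed subspaces $\km^{(b)}$ with $\kg^{(b)}=\km^{(b)}\oplus\kg^{(b+1)}$ for $b\geq1$, and let $x^{(b)}$ be the component of $x\in\kg$ in $\km^{(b)}$. Let $X_\mu\in\km^{(1)}$ represent $\overline X_\mu$, and put
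$$D_rx=\sum_b r^bx^{(b)},\qquad |x|=\max_b\|x^{(b)}\|^{1/b},\qquad d=\sum_{b\geq1}\dim\kg^{(b)}.$$
Thus $\det D_r=r^d$. The measure $\mu$ has a \emph{finite moment of order $m$ for the weight filtration} if $\E|X_1|^m<\infty$.

\begin{theorem}[CLT, {\cite[Theorem 1.1 and Proposition 3.8]{BBclt}}]\label{CLT}
Suppose that $\E|X_1|^2<\infty$ and that $\mu_{ab}$ is not carried by an affine hyperplane. Then $D_{1/\sqrt N}(\mu^{*N}*\delta_{-NX_\mu})$ converges weakly to a probability measure $\nu=v(x)\,dx$, where $v$ is a Schwartz function.
\end{theorem}

Of the density $v$, we use only that it is continuous and tends to $0$ at infinity.

\subsection{The non-centered local limit theorem}

Write $f_{g,h}(x)=f(gxh)$. Set $\eps_0=1/(4s)$ and
$$\mathcal E_N=\big\{x+tX_\mu\;:\;\|x^{(b)}\|\leq N^{b/2+\eps_0}\text{ for all }b,\ \ |t|\leq N^{1+\eps_0}\big\}.$$

\begin{theorem}[Non-centered uniform LLT]\label{LLT}
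Suppose that $\mu_{ab}$ is non-lattice and that $\mu$ has a finite moment of order $d+2$ for the weight filtration. Then for every $f\in C_c(\kg)$, as $N\to\infty$,
$$\big|(\mu^{*N}*\delta_{-NX_\mu})(f_{g,h})-(D_{\sqrt N}\nu)(f_{g,h})\big|=o(N^{-d/2}),$$
uniformly over all $g,h\in\kg$ at least one of which lies in $\mathcal E_N$.
\end{theorem}

This contains the main theorem of \cite{BB} (Theorem 1.2 of the arXiv version), where the moment has order strictly greater than $d+2$ and $\eps_0$ is an unspecified small constant.

\medskip
\noindent\emph{Remark}. B\'enard and Breuillard also prove an effective LLT, with a power saving for sufficiently regular test functions. We do not reprove that result.

\subsection{Historical remarks}

Bounding a heat kernel by comparing its $L^2$ norm with that of its local averages is the method of Nash \cite{Nas}, in the pseudo-Poincar\'e form familiar on groups \cite{VSC,CS}. On nilpotent groups it is usually combined with bounds on the word length of commutators, which go back to Guivarc'h \cite{Gui}; see \cite{DS,SZ} and, for a recent use on finite groups, \cite{HHS}. Spectral gaps in unitary representations already underlie the LLT of \cite{Bre}. Alexopoulos \cite{Ale1,Ale2} obtained LLTs by analytic methods for centered measures with a density, and on discrete groups. Deducing an LLT from a CLT and equicontinuity is a well-known scheme, see for instance \cite{CH}.

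We also borrow some smaller devices. Lifting to a free nilpotent group, with weight two for the drift, follows H\"ormander \cite{Hor} and Rothschild and Stein \cite{RS}. Our extra generator $\chi$ plays the role of the bias extension of \cite{BBclt,BB}. The successive approximation in Lemma \ref{layer} is of Solovay--Kitaev type \cite{DN}. What appears to be new is the rounding argument described next, which makes Nash's method work for a singular measure with a drift and under two-sided translations.

\subsection{The rounding principle behind the proof of Theorem \ref{LLT}}

Let $\varphi\in C_c(\kg)$ and $u_k=\mu^{*k}*\delta_h*\varphi$. View $(u_k)_{n\leq k<2n}$ as one vector $U\in L^2(\R\times\kg)$, and let $\ell(x)$ be the distance by which a space-time translation $x$ moves $U$. The function $\ell$ is subadditive. A direct computation shows that, after normalization, it is $O(\sqrt m)$ on average on the translation $(m,S_m)$. Hence it is small on short words in such translations, in particular on commutators like the one in Example \ref{heis}.

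In the free nilpotent group these words are plentiful enough that any point $x$ can be rounded, one layer of the descending central series at a time, to a nearby point $R(x)$ with $\ell(R(x))=O(1+|x|)$. Let $\sigma$ be the law of the rounding of a random point at scale $r$. If $r$ is small compared to $\sqrt n$, then $\sigma*u_k$ is close to $u_k$ in $L^2$ for some $k$.

The measure $\sigma$ is discrete, but it smooths as well as a density does. The reason is that $R$ is triangular, so that after any translation it can be turned into a volume-preserving map by a small correction. Thus $u_k$ is close in $L^2$ to a function that is bounded by $O(r^{-d})$ and varies slowly. Iterating gives $\|u_k\|_2=O(N^{-d/4})$ for $k$ of order $N$, and the Cauchy--Schwarz inequality gives the equicontinuity of the walk.

\subsection{Organization of the paper}

Section \ref{prelim} lifts the walk to a free nilpotent group and proves a volume estimate and a tail estimate. Section \ref{main} reduces Theorem \ref{LLT} to an equicontinuity statement and then proves that statement.

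\section{Notation and preliminary background}\label{prelim}

From now on $\mu$ satisfies the assumptions of Theorem \ref{LLT}, and $\theta=1/(2s)$.

\subsection{Set-up and notation}

\subsubsection{Conventions}

In exponential coordinates the identity is $0$, we have $x^{-1}=-x$ and $axa^{-1}=e^{\ad a}x$, and Lebesgue measure is a bi-invariant Haar measure. Functions are real valued and $\langle\cdot,\cdot\rangle$ is the scalar product of $L^2(\kg)$. For a probability measure $\sigma$, the convolution $(\sigma*u)(y)=\int u(x^{-1}y)\,d\sigma(x)$ is a contraction of every $L^q(\kg)$. Its adjoint is convolution by $\check\sigma$, the image of $\sigma$ under inversion.

A \emph{length function} on a group is a non-negative function $\ell$ with $\ell(0)=0$, $\ell(x^{-1})=\ell(x)$ and $\ell(xy)\leq\ell(x)+\ell(y)$.

The letter $C$ and the symbols $\ll$, $O$, $o$ may depend on $\kg$, $\mu$, the choices made in this section, the test functions $f,\varphi,\varphi'$, and the parameter $A$ introduced below. Any other dependence is shown by a subscript.

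\subsubsection{The free cover}

Let $\kf$ be the free $s$-step nilpotent Lie algebra on $V^{[1]}=\km^{(1)}\oplus\R\chi$, where $\chi$ is a new generator. We identify it with its group. It carries two compatible gradings.

The grading by \emph{length} of brackets is $\kf=V^{[1]}\oplus\dots\oplus V^{[s]}$, with components $x^{[j]}$. Put $\kf^{[j]}=\bigoplus_{i\geq j}V^{[i]}$. The Baker--Campbell--Hausdorff formula gives two facts.
\begin{itemize}
\item[(T1)] $(xy)^{[j]}-x^{[j]}-y^{[j]}$ depends only on the components of $x$ and $y$ of length less than $j$. It vanishes if $y\in\kf^{[j]}$.
\item[(T2)] If $y\in\kf^{[j]}$, then $xyx^{-1}y^{-1}$ lies in $\kf^{[j+1]}$ and its component of length $j+1$ is $[x^{[1]},y^{[j]}]$.
\end{itemize}

The grading by \emph{weight} gives weight $1$ to $\km^{(1)}$ and weight $2$ to $\chi$. Its components are written $x^{(b)}$, with $1\leq b\leq 2s$. The dilations $D_rx=\sum r^bx^{(b)}$ are automorphisms of $\kf$.

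Define homomorphisms $p:\kf\to\kg$ and $\tau:\kf\to\R$ by
$$p|_{\km^{(1)}}=\mathrm{id},\qquad p(\chi)=X_\mu,\qquad \tau|_{\km^{(1)}}=0,\qquad \tau(\chi)=1.$$
One should think of $p$ as position and $\tau$ as time. The ideal $\kf_0=\ker\tau$ equals $W^{[1]}\oplus\dots\oplus W^{[s]}$, where $W^{[1]}=\km^{(1)}$ and $W^{[j]}=V^{[j]}$ for $j\geq2$. Let $\kf_0^{(b)}$ be the sum of its homogeneous parts of weight at least $b$. The next lemma is a form of \cite[Lemma 2.1]{BB}.

\begin{lemma}\label{onto}
For all $b\geq0$ we have $p(\kf_0^{(b)})=\kg^{(b)}$. In particular $[\kg^{(b)},\kg^{(c)}]\subseteq\kg^{(b+c)}$.
\end{lemma}

\begin{proof}
For $b\leq1$ this holds because $\km^{(1)}$ generates $\kg$. For $b\geq1$, the space $\kf_0^{(b+1)}$ is spanned by the brackets $[e_1,[\dots,[e_{j-1},e_j]]]$ of weight at least $b+1$ with $j\geq2$ and $e_i\in\km^{(1)}\cup\{\chi\}$. By antisymmetry we may take $e_j\in\km^{(1)}$. Hence $\kf_0^{(b+1)}=[\kf_0,\kf_0^{(b)}]+[\chi,\kf_0^{(b-1)}]$, and the images under $p$ satisfy the recursion \eqref{filt}.
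\end{proof}

We can therefore fix a linear section $\iota:\kg\to\kf_0$ of $p$ which is the identity on $\km^{(1)}$ and maps $\km^{(b)}$ into $\kf_0^{(b)}$.

\subsubsection{The homogeneous norm}

Choose a Euclidean norm on $\kf$ for which the bihomogeneous parts are orthogonal, and set $|x|=\max_b\|x^{(b)}\|^{1/b}$. Then $|D_rx|=r|x|$, $|x^{[j]}|\leq|x|$ and $|x+y|\leq|x|+|y|$.

As in \cite{Gui}, we can arrange that $|\cdot|$ is a length function. Indeed
$$\|(xy)^{(b)}-x^{(b)}-y^{(b)}\|\leq C_b\sum_{0<i<b}|x|^i|y|^{b-i},$$
and this bound involves only the components of $x,y$ of weight less than $b$. Rescaling the norm in weights $b=2,3,\dots$ in turn makes each $C_b\leq1$, and then $\|(xy)^{(b)}\|\leq(|x|+|y|)^b$.

Since $\iota$ does not lower weights,
\begin{equation}\label{iota}
|\iota x|\ll1+|x|\qquad(x\in\kg).
\end{equation}
We also need a bound on conjugates in $\kf$:
\begin{equation}\label{conj}
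|aza^{-1}|\ll t^\theta\rho\qquad\text{if }|a|\leq\rho,\quad|z|\leq t\rho,\quad t\leq1.
\end{equation}
By dilation it suffices to check this for $\rho=1$. Then $\|e^{\ad a}z\|\ll\|z\|\ll t$, and all weights are at most $2s$.

\subsubsection{The lifted walk and moderate deviations}

Put $\tX_i=\iota(X_i-X_\mu)+\chi$ and $\tS_k=\tX_1\cdots\tX_k$. Then
$$p(\tS_k)=S_k,\qquad\tau(\tS_k)=k,\qquad\tX_i^{[1]}=X_i^{(1)}-X_\mu+\chi.$$
The weight one component of $\tX_i$ is centered, and $\E|\tX_i|^{d+2}<\infty$ by \eqref{iota}.

Given $N$ and $A\geq1$, call $g\in\kg$ \emph{$A$-moderate} if $g=p(a)$ for some $a\in\kf$ with $|a|\leq AN^{(1+\theta)/2}$. This property is stable under inversion, and the product of an $A$-moderate and an $A'$-moderate element is $(A+A')$-moderate. For $A$ large and independent of $N$, the element $NX_\mu=p(N\chi)$ is $A$-moderate, and so are the points of any given compact set. The same holds for the points $x+tX_\mu=p(\iota x+t\chi)$ of $\mathcal E_N$, because $\eps_0=\theta/2$.

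The measure $\check\mu$ satisfies the same assumptions as $\mu$, with the same filtration. Passing to $\check\mu$ composes $p$ with the graded automorphism that fixes $\km^{(1)}$ and sends $\chi$ to $-\chi$. In the definition of moderate elements, this changes $A$ by at most a constant factor.

\subsection{The two estimates}

Let $B_r=\{x\in\kf_0:|x|\leq r\}$, and define $d_0$ by $\vol B_r=r^{d_0}\vol B_1$.

\begin{lemma}[Volume estimate]\label{volume}
For $r\geq1$ and every Borel set $E\subseteq\kg$,
$$\vol(B_r\cap p^{-1}E)\ll r^{d_0-d}\vol E.$$
\end{lemma}

\begin{proof}
Let $q\in\kg$ with $|q|\leq r$. By \eqref{iota}, the translation $x\mapsto x+\iota q$ sends $B_r\cap p^{-1}E$ into $B_{Cr}\cap p^{-1}(E+q)$. These $q$ form a set of volume comparable to $r^d$. Integrating over them and using Fubini's theorem gives $r^d\vol(B_r\cap p^{-1}E)\ll\vol(B_{Cr})\vol E$.
\end{proof}

Truncated moment bounds like the one in the next proof appear in \cite[Section 4]{BBclt}. In a graded group they follow from a short induction.

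\begin{lemma}[Tail estimate]\label{tail}
Uniformly for $1\leq k\leq N$ and $t\geq1$,
$$\textup{(i)}\quad\PP(|\tS_k|>t\sqrt N)\ll 1/t,\qquad\qquad\textup{(ii)}\quad\PP(|\tS_k|>N^{(1+\theta)/2})=o(N^{-d/2}).$$
\end{lemma}

\begin{proof}
Let $\lambda\geq\sqrt N$. Put $Y_i=\tX_i$ if $|\tX_i|\leq\lambda$, and $Y_i=0$ otherwise. In this proof, homogeneity and degree refer to the dilations $D_r$. A homogeneous polynomial $q$ on $\kf$ of degree $c\geq1$ satisfies
$$|\E q(Y_i)|\ll_q\lambda^{c-2}.$$
For $c\geq2$ this follows from $|q(Y_i)|\ll_q\lambda^{c-2}|\tX_i|^2$. For $c=1$ we have $\E q(\tX_i)=0$, so $|\E q(Y_i)|\ll_q\E(|\tX_i|;\,|\tX_i|>\lambda)\ll\lambda^{-1}$.

We claim that $|\E P(Y_1\cdots Y_k)|\ll_P\lambda^b$ for $k\leq N$ and $P$ homogeneous of degree $b$. This is clear for $b=0$. For $b\geq1$, the difference $P(xy)-P(x)$ is a finite sum of terms $P'(x)q(y)$, with $P',q$ homogeneous, $\deg q\geq1$ and $\deg P'+\deg q=b$. By independence and induction on $b$, each new factor $Y_i$ changes the expectation by $O_P(\lambda^{b-2})$. As $k\leq\lambda^2$, the claim follows.

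Take $P(x)=\sum_b\|x^{(b)}\|^{Q/b}\geq|x|^Q$, where $Q$ is a positive multiple of $2\cdot(2s)!$. Markov's inequality gives
$$\PP(|\tS_k|>t\lambda)\leq N\,\PP(|\tX_1|>\lambda)+C_Q\,t^{-Q}.$$
For (i), use this with $(\sqrt t,\sqrt{tN})$ in place of $(t,\lambda)$. For (ii), use it with $(N^{\theta/2},\sqrt N)$ and $Q$ large, noting that $\PP(|\tX_1|>\sqrt N)=o(N^{-(d+2)/2})$.
\end{proof}

\section{Uniform local limit theorem}\label{main}

We deduce Theorem \ref{LLT} from the following statement, whose proof does not use the CLT.

\begin{theorem}[Upper bound and equicontinuity]\label{equi}
Let $f\in C_c(\kg)$ and $A\geq1$.
\begin{itemize}
\item[\textup{(i)}] For all $N\geq1$ and all $A$-moderate $g,h$, we have $|\E f(gS_Nh)|\ll N^{-d/2}$.
\item[\textup{(ii)}] For every $\eps>0$ there is $\kappa>0$ such that for all large $N$, all $A$-moderate $g,h$ and all $z\in B_{\kappa\sqrt N}$,
$$\big|\E f(g\,p(z)S_Nh)-\E f(gS_Nh)\big|\leq\eps N^{-d/2}.$$
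\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{LLT}]
Let $Z_N=S_N(NX_\mu)^{-1}$. We must compare $\E f(gZ_Nh)$ with
\begin{equation}\label{target}
N^{-d/2}\int f(gxh)\,v(D_{1/\sqrt N}x)\,dx.
\end{equation}
Fix $A$ such that $NX_\mu$ and all points of $\mathcal E_N$ and $\supp f$ are $A$-moderate. Then one of $g,h$ is $A$-moderate.

Suppose first that the other one is not $4A$-moderate. Then $f(gxh)\neq0$ forces $x$ not to be $2A$-moderate. If $Z_N$ is not $2A$-moderate then $S_N$ is not $A$-moderate, so $\E f(gZ_Nh)=o(N^{-d/2})$ by Lemma \ref{tail}(ii). Also, by \eqref{iota}, $D_{1/\sqrt N}x$ tends to infinity uniformly over such $x$. Since $v$ vanishes at infinity and $\|f_{g,h}\|_1=\|f\|_1$, the quantity \eqref{target} is $o(N^{-d/2})$ too.

Suppose now that $g$ and $h$ are both $4A$-moderate, and let $\eps>0$. Let $\zeta$ be independent of the walk, with a density $\psi\in C_c(\kg)$. We have $D_{\sqrt N}\zeta=p(z)$, where $z=\iota D_{\sqrt N}\zeta$ satisfies $|z|\ll1+\sqrt N|\zeta|$. Apply Theorem \ref{equi}(ii) with the $5A$-moderate element $(NX_\mu)^{-1}h$ in place of $h$. If $\psi$ is supported close enough to $0$ and $N$ is large, we get
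\begin{equation}\label{smoothed}
\big|\E f(gZ_Nh)-\E f\big(g(D_{\sqrt N}\zeta)Z_Nh\big)\big|\leq\eps N^{-d/2}.
\end{equation}

Consider the group laws $x\circ_Ny=D_{1/\sqrt N}\big((D_{\sqrt N}x)(D_{\sqrt N}y)\big)$ on $\kg$. Their Lie brackets converge, because $[\kg^{(b)},\kg^{(c)}]\subseteq\kg^{(b+c)}$. So $\circ_N$ converges locally uniformly to a nilpotent group law $\circ$. With $Y_N=D_{1/\sqrt N}Z_N$, the variable $D_{1/\sqrt N}\big((D_{\sqrt N}\zeta)Z_N\big)=\zeta\circ_NY_N$ has density
$$w_N(x)=\E\,\psi\big(x\circ_N(-Y_N)\big).$$
We claim that $w_N$ converges uniformly to
$$w(x)=\int\psi\big(x\circ(-y)\big)v(y)\,dy=\int\psi(y)\,v\big((-y)\circ x\big)\,dy.$$
The function $w$ is continuous and vanishes at infinity. It is thus enough to show that, along any subsequence, $w_N(x_N)\to w(x)$ if $x_N\to x$, and $w_N(x_N)\to0$ if $x_N\to\infty$. The functions $y\mapsto\psi(x_N\circ_N(-y))$ are uniformly bounded. They converge locally uniformly, to $y\mapsto\psi(x\circ(-y))$ in the first case and to $0$ in the second. As $Y_N$ converges in law to $\nu$ by Theorem \ref{CLT}, the claim follows.

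Finally, $v$ is uniformly continuous on the group $(\kg,\circ)$. So $\|w-v\|_\infty<\eps$ if $\psi$ is supported close enough to $0$. For large $N$, the second expectation in \eqref{smoothed} is then within $\eps\|f\|_1N^{-d/2}$ of \eqref{target}. As $\eps$ is arbitrary, this proves the theorem.
\end{proof}

The \textbf{proof of Theorem \ref{equi}} has three steps. Proposition \ref{rounding} constructs a rounding map for any length function that is small along the walk. Proposition \ref{smoothing} shows that any rounding map has a smoothing effect. Proposition \ref{nash} applies both to a length function built from the walk itself.

\subsection{Rounding}

A continuous length function $\ell$ on $\kf$ is \emph{admissible} if
$$\E\,\ell(\tS_m)^2\leq m\qquad\text{for all }m\geq1.$$
For $\eta\in(0,1]$, an \emph{$\eta$-rounding} is a Borel map $R:\kf_0\to\kf_0$ such that $\|R(x)-x\|\leq\eta$ for all $x$, and $R(x)^{[j]}$ depends only on $x^{[1]},\dots,x^{[j]}$ for all $j$.

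\begin{proposition}[Rounding]\label{rounding}
For every admissible $\ell$ and every $\eta\in(0,1]$, there is an $\eta$-rounding $R$ such that
$$\ell(R(x))\leq C|x|+C_\eta\qquad(x\in\kf_0).$$
The constants do not depend on $\ell$.
\end{proposition}

We work with the length function $L=\ell+|\cdot|$, and treat one layer first. This is the only point in the proof of Theorem \ref{equi} where the non-lattice assumption is used.

\begin{lemma}[Rounding in one layer]\label{layer}
For $\ell$ admissible, $\eta\in(0,1]$ and $z\in W^{[j]}$, there is $y\in\kf_0\cap\kf^{[j]}$ with $\|y^{[j]}-z\|\leq\eta$ and $L(y)\leq C|z|+C_\eta$.
\end{lemma}

\begin{proof}
For an integer $n\geq1$, let $L_n(x)=L(D_nx)/n$. This is again a length function, and $L_n\geq|\cdot|$. Call $z\in V^{[j]}$ \emph{accessible} if for every $\eta>0$ there is $c<\infty$ with the following property: for every admissible $\ell$ and every $n\geq1$, some $y\in\kf^{[j]}$ satisfies
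$$\tau(y)=\tau(z),\qquad\|y^{[j]}-z\|\leq\eta,\qquad L_n(y)\leq c.$$
By (T1), the accessible vectors of $W^{[j]}$ form a subgroup, which is clearly closed. If it is all of $W^{[j]}$, then $c$ can be chosen uniformly for $z$ in a bounded subset of $W^{[j]}$, by covering that subset with finitely many balls of radius $\eta/2$.

\emph{Step 1: $W^{[1]}$ is accessible.} Let $x,x'$ lie in the support of the law of $X_1^{(1)}$. The events $\|X_1^{(1)}-x\|\leq\eta/2$ and $\|X_1^{(1)}-x'\|\leq\eta/2$ have probability at least some $q>0$, while $\E L(\tX_1)\leq C$. So on these events $\tX_1$ takes values $y$ and $y'$ with $L(y),L(y')\leq C/q$. Consider the element $D_{1/n}\big((yy'^{-1})^n\big)$ of $\kf_0$. Its first component is $y^{[1]}-y'^{[1]}$, which is within $\eta$ of $x-x'$, and its $L_n$-length is at most $2C/q$. Hence $x-x'$ is accessible. Since $\mu_{ab}$ is non-lattice, these differences generate a dense subgroup of $W^{[1]}$.

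\emph{Step 2: $\chi$ is accessible.} By admissibility and Lemma \ref{tail}(i), the variable $\tS_{n^2}$ takes a value $y$ with $L(y)\leq Cn$. Then $L_n(D_{1/n}y)\leq C$. In particular $(D_{1/n}y)^{[1]}=\chi+e$ with $e\in W^{[1]}$ and $\|e\|\leq C$. Multiply $D_{1/n}y$ by an approximation of $-e$ given by Step 1.

\emph{Step 3: every $W^{[j]}$ is accessible.} By (T2), if $z\in V^{[1]}$ and $z'\in V^{[j]}$ are accessible, then so is $[z,z']$. The brackets $[z,z']$ with $z\in W^{[1]}\cup\{\chi\}$ and $z'\in W^{[j]}$ generate $W^{[j+1]}$ as an additive group, since scalars can be absorbed in $z'$. We conclude by induction on $j$.

\emph{Step 4: successive approximation.} Let $z\in W^{[j]}$ with $|z|>1$, and let $n=\lceil|z|\rceil\leq2|z|$. As $|D_{1/n}z|\leq1$, Step 3 provides $y\in\kf_0\cap\kf^{[j]}$ with $|y^{[j]}-D_{1/n}z|\leq1/4$ and $L_n(y)\leq C$. Then $y_1=D_ny$ satisfies
$$|z-y_1^{[j]}|\leq|z|/2,\qquad L(y_1)\leq2C|z|.$$
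Repeat this with the remainder $z-y_1^{[j]}$, and continue until the remainder $z'$ has $|z'|\leq1$. The lengths of the elements used sum to at most $4C|z|$. Step 3 with $n=1$ approximates $z'$ within $\eta$ by an element of length at most $C_\eta$; if $|z|\leq1$, only this last step is needed. By (T1), the product of all these elements has the required properties.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rounding}]
Cut $W^{[j]}$ into cubes of diameter $\eta/(2s)$ and apply Lemma \ref{layer}, with precision $\eta/(2s)$, to one point of each cube. This gives a Borel map $y_j:W^{[j]}\to\kf_0\cap\kf^{[j]}$ with
$$\|y_j(z)^{[j]}-z\|\leq\eta/s,\qquad L(y_j(z))\leq C|z|+C_\eta.$$
Define $R_0(x)=0$ and
$$R_j(x)=R_{j-1}(x)\;y_j\big(x^{[j]}-R_{j-1}(x)^{[j]}\big),\qquad R=R_s.$$
By induction, $R_j(x)$ depends only on $x^{[1]},\dots,x^{[j]}$. By (T1), we have $R(x)^{[j]}=R_j(x)^{[j]}$, and this vector is within $\eta/s$ of $x^{[j]}$. So $R$ is an $\eta$-rounding. Finally, since $|\cdot|\leq L$,
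$$L(R_j(x))\leq(1+C)L(R_{j-1}(x))+C|x|+C_\eta,$$
and there are only $s$ steps.
\end{proof}

\subsection{Smoothing}

Let $\beta_r(x)=c_0\,r^{-d_0}\max(0,1-|x|/r)$, where $c_0$ makes $\beta_r$ a probability density on $\kf_0$. Given a rounding $R$, let $\sigma_{R,r}$ be the image of $\beta_r(x)\,dx$ under $p\circ R$. For $\varphi\in C_c(\kg)$, put
$$\omega(\eta)=\sup\big\{\|\delta_{p(w)}*\varphi-\varphi\|_\infty\;:\;w\in\kf_0,\ \|w\|\leq\eta\big\}.$$
This tends to $0$ with $\eta$.

\begin{proposition}[Smoothing]\label{smoothing}
Let $R$ be an $\eta$-rounding, $\rho\geq1$ and $r\geq\rho^{1-\theta}$. Let $a\in\kf$ with $|a|\leq\rho$. Then $u=\sigma_{R,r}*\delta_{p(a)}*\varphi$ satisfies, for all $z\in\kf_0$,
$$\|u\|_\infty\ll r^{-d},\qquad\|\delta_{p(z)}*u-u\|_\infty\ll r^{-d}\Big(\omega(\eta)+\frac{|z|+\rho^{1-\theta}}r\Big).$$
\end{proposition}

\begin{proof}
We may assume $|z|\leq r$, since otherwise the second bound follows from the first. For $x\in\kf_0$ put
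$$w(x)=R(x)-x,\qquad T(x)=z\,R(x)\,a\,w(x)^{-1}a^{-1}\in\kf_0.$$
The components of $R(x)$ and $w(x)$ of length less than $j$ depend only on $x^{[1]},\dots,x^{[j-1]}$. By (T1), up to a Borel function of these variables, $T(x)^{[j]}$ equals $R(x)^{[j]}-w(x)^{[j]}=x^{[j]}$. Fubini's theorem then shows that \emph{$T$ preserves Lebesgue measure on $\kf_0$}. Moreover $|w(x)|\leq1$, so \eqref{conj} gives
$$\big||T(x)|-|x|\big|\leq t,\qquad\text{where }t=|z|+C\rho^{1-\theta}\ll r.$$

Since $zR(x)a=T(x)\,a\,w(x)$, for every $y\in\kg$ we have
$$(\delta_{p(z)}*u)(y)=\int_{\kf_0}(\delta_{p(w(x))}*\varphi)\big(p(T(x)a)^{-1}y\big)\,\beta_r(x)\,dx.$$
Replace $\delta_{p(w(x))}*\varphi$ by $\varphi$, and $\beta_r(x)$ by $\beta_r(T(x))$. The integrand changes by $O\big(r^{-d_0}(\omega(\eta)+t/r)\big)$. It changes only at points $x$ with
$$T(x)\in B_{r+t}\cap p^{-1}\big(yK^{-1}p(a)^{-1}\big),\qquad\text{where }K=p(B_1)\supp\varphi.$$
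The set $yK^{-1}p(a)^{-1}$ has the same volume as the compact set $K$. By Lemma \ref{volume}, these points $x$ form a set of volume $O(r^{d_0-d})$. Using again that $T$ preserves the measure, we obtain
$$(\delta_{p(z)}*u)(y)=\int_{\kf_0}\varphi\big(p(xa)^{-1}y\big)\,\beta_r(x)\,dx+O\big(r^{-d}(\omega(\eta)+t/r)\big).$$
The last integral does not depend on $z$, and it is $O(r^{-d})$ by Lemma \ref{volume}. The case $z=0$ gives the first bound, and subtracting that case gives the second.
\end{proof}

\subsection{A Nash inequality along the walk}

Let $\varphi\in C_c(\kg)$, let $h$ be $A$-moderate, and put
$$u_k=\mu^{*k}*\delta_h*\varphi,\qquad\rho=(A+1)N^{(1+\theta)/2}.$$
The norms $\|u_k\|_2$ are non-increasing in $k$ and at most $\|\varphi\|_2$. Note that $\rho^{1-\theta}$ is of order $N^{(1-\theta^2)/2}$, which is smaller than $\sqrt N$ by a power of $N$.

\begin{proposition}[Nash inequality]\label{nash}
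Let $\eta\in(0,1]$, $1\leq n\leq N/2$ and $\rho^{1-\theta}\leq r\leq\sqrt N$. There are an integer $k\in[n,2n)$ and a function $\overline u$ on $\kg$ such that
\begin{align}
&\|u_k-\overline u\|_2\leq(Cr+C_\eta)\,n^{-1/2}\,\|u_n\|_2,\label{Na}\\
&\|\overline u\|_\infty\ll r^{-d},\qquad\|\overline u\|_2\ll r^{-d/2},\label{Nb}\\
&\|\delta_{p(z)}*\overline u-\overline u\|_\infty\ll r^{-d}\Big(\omega(\eta)+\frac{|z|+\rho^{1-\theta}}r\Big)+o(N^{-d/2})\qquad(z\in\kf_0).\label{Nc}
\end{align}
\end{proposition}

\begin{proof}
We may assume $u_n\neq0$. Define $U\in L^2(\R\times\kg)$ by $U(t,\cdot)=u_{\lfloor t\rfloor}$ for $n\leq t<2n$, and $U(t,\cdot)=0$ otherwise. The group $\kf$ acts continuously by isometries on $L^2(\R\times\kg)$, through
$$(x\cdot U)(t,y)=U\big(t-\tau(x),\,p(x)^{-1}y\big).$$
Since $\mu^{*m}*u_{k-m}=u_k$, we have $\E\langle\tS_m\cdot U,U\rangle=\sum_{n+m\leq k<2n}\|u_k\|_2^2$. Therefore
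$$\E\|\tS_m\cdot U-U\|_2^2=2\sum_{n\leq k<\min(n+m,\,2n)}\|u_k\|_2^2\leq2m\,\|u_n\|_2^2.$$
In other words, the length function
$$\ell(x)=\frac{\|x\cdot U-U\|_2}{\sqrt2\,\|u_n\|_2}$$
is admissible. Let $R$ be the $\eta$-rounding given by Proposition \ref{rounding}, and let $\sigma=\sigma_{R,r}$. As $\tau(R(x))=0$, Minkowski's inequality gives
$$\Big(\sum_{n\leq k<2n}\|\sigma*u_k-u_k\|_2^2\Big)^{1/2}\leq\int_{\kf_0}\|R(x)\cdot U-U\|_2\,\beta_r(x)\,dx\leq\sqrt2\,(Cr+C_\eta)\|u_n\|_2.$$
So \eqref{Na} holds for some $k$, with $\overline u=\sigma*u_k$.

Now $\overline u=\E(\sigma*\delta_{S_kh}*\varphi)$. By Lemma \ref{tail}(ii), outside an event of probability $o(N^{-d/2})$ we have $S_kh=p(a)$ with $|a|\leq\rho$, and Proposition \ref{smoothing} applies. On the exceptional event we use $\|\sigma*\delta_{S_kh}*\varphi\|_\infty\leq\|\varphi\|_\infty$. This gives \eqref{Nc} and, as $r\leq\sqrt N$, the first part of \eqref{Nb}. The second part follows because $\|\overline u\|_1\leq\|\varphi\|_1$.
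\end{proof}

\begin{corollary}[$L^2$ bound]\label{L2}
For $k\geq N/4$ we have $\|u_k\|_2\ll N^{-d/4}$.
\end{corollary}

\begin{proof}
Let $\gamma\in(0,1)$ be a constant to be chosen, and let $n_0=\lceil N^{1-\theta^2/2}\rceil$. We may assume that $N$ is large in terms of $\gamma$. For $n_0\leq n\leq N/2$, Proposition \ref{nash} then applies with $\eta=1$ and $r=\gamma\sqrt n$, and the constant $C_\eta$ is at most $r$. By \eqref{Na} and \eqref{Nb},
$$\|u_{2n}\|_2\leq C\gamma\,\|u_n\|_2+O_\gamma(n^{-d/4}).$$
Put $b_n=n^{d/4}\|u_n\|_2$. Fixing $\gamma$ small enough, we obtain
$$b_{2n}\leq2^{-d/\theta^2}\,b_n+O(1)\qquad(n_0\leq n\leq N/2).$$
Choose $J$ with $N/8<2^Jn_0\leq N/4$. Then $2^J\gg N^{\theta^2/2}$, while $b_{n_0}\ll N^{d/4}$. Iterating gives $b_{2^Jn_0}\ll N^{-d/2}N^{d/4}+1\ll1$. The corollary follows since $\|u_k\|_2$ is non-increasing.
\end{proof}

\subsection{End of proof}

\begin{proof}[Proof of Theorem \ref{equi}]
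We may assume that $N$ is large. Consider first a matrix coefficient
\begin{equation}\label{coef}
f(x)=\langle\delta_x*\varphi,\varphi'\rangle=\int\varphi(y)\varphi'(xy)\,dy,\qquad\varphi,\varphi'\in C_c(\kg).
\end{equation}
For $N/4\leq k\leq3N/4$ we have
$$\E f(gS_Nh)=\langle u_k,u'_g\rangle,\qquad\text{where }u'_g=\check\mu^{*(N-k)}*\delta_{g^{-1}}*\varphi'.$$
Corollary \ref{L2}, applied to $\mu$ and to $\check\mu$, shows that $\|u_k\|_2$ and $\|u'_g\|_2$ are $O(N^{-d/4})$. This proves (i) for such $f$. Every function in $C_c(\kg)$ is dominated in absolute value by one of the form \eqref{coef}, so (i) holds in general.

Letting $\varphi$ run through an approximate identity, we see that every function in $C_c(\kg)$ is a uniform limit of functions \eqref{coef} with supports in a fixed compact set. For $\kappa\leq1$ and $z\in B_{\kappa\sqrt N}$, the element $g\,p(z)$ is $2A$-moderate. In view of (i), it is therefore enough to prove (ii) for $f$ of the form \eqref{coef}.

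Let $\gamma,\eta,\kappa\in(0,1)$, and let $N$ be large in terms of them. Apply Proposition \ref{nash} with $n=\lceil N/4\rceil$ and $r=\gamma\sqrt N$. We obtain $k\in[N/4,3N/4]$ and a function $\overline u$. By \eqref{Na} and Corollary \ref{L2}, it satisfies $\|u_k-\overline u\|_2\ll\gamma N^{-d/4}$. The difference to be bounded is
$$\Delta=\big\langle u_k-\overline u,\;u'_{gp(z)}-u'_g\big\rangle+\big\langle\overline u,\;u'_{gp(z)}-u'_g\big\rangle.$$
The first term is $O(\gamma N^{-d/2})$ by the Cauchy--Schwarz inequality.

For the second term, write $\tS=\tS_{N-k}$, $S=p(\tS)$ and $z'=\tS^{-1}z\tS\in\kf_0$, so that $p(z)S=S\,p(z')$. Then
$$\big|\big\langle\overline u,\;u'_{gp(z)}-u'_g\big\rangle\big|=\big|\E\big\langle\delta_{p(z')}*\overline u-\overline u,\;\delta_{(gS)^{-1}}*\varphi'\big\rangle\big|\leq\|\varphi'\|_1\;\E\|\delta_{p(z')}*\overline u-\overline u\|_\infty.$$
By Lemma \ref{tail}(i), we have $|\tS|\leq\kappa^{-\theta/2}\sqrt N$ outside an event of probability $O(\kappa^{\theta/2})$. When this inequality holds, \eqref{conj} with $t=\kappa$ gives $|z'|\ll\kappa^{\theta/2}\sqrt N$, and we use \eqref{Nc}. On the exceptional event we use \eqref{Nb}. Altogether,
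$$N^{d/2}|\Delta|\ll\gamma+\gamma^{-d}\,\omega(\eta)+\gamma^{-d-1}\kappa^{\theta/2}+o_\gamma(1),$$
uniformly in $g,h,z$. Choosing $\gamma$ small, then $\eta$ and $\kappa$ small, proves (ii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ale1} G.~Alexopoulos, \emph{Centered densities on Lie groups of polynomial volume growth}, Probab. Theory Related Fields 124 (2002), 112--150.

\bibitem{Ale2} G.~Alexopoulos, \emph{Random walks on discrete groups of polynomial volume growth}, Ann. Probab. 30 (2002), 723--801.

\bibitem{BBclt} T.~B\'enard and E.~Breuillard, \emph{The central limit theorem on nilpotent Lie groups}, Ann. Probab., doi:10.1214/24-AOP1719; arXiv:2302.06024.

\bibitem{BB} T.~B\'enard and E.~Breuillard, \emph{Local limit theorems for random walks on nilpotent Lie groups}, Probab. Theory Related Fields (2025), doi:10.1007/s00440-025-01387-4; arXiv:2304.14551.

\bibitem{Bre} E.~Breuillard, \emph{Local limit theorems and equidistribution of random walks on the Heisenberg group}, Geom. Funct. Anal. 15 (2005), 35--82.

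\bibitem{CS} T.~Coulhon and L.~Saloff-Coste, \emph{Isop\'erim\'etrie pour les groupes et les vari\'et\'es}, Rev. Mat. Iberoamericana 9 (1993), 293--314.

\bibitem{CH} D.~A.~Croydon and B.~M.~Hambly, \emph{Local limit theorems for sequences of simple random walks on graphs}, Potential Anal. 29 (2008), 351--389.

\bibitem{DN} C.~M.~Dawson and M.~A.~Nielsen, \emph{The Solovay--Kitaev algorithm}, Quantum Inf. Comput. 6 (2006), 81--95.

\bibitem{DH} P.~Diaconis and R.~Hough, \emph{Random walk on unipotent matrix groups}, Ann. Sci. \'Ec. Norm. Sup\'er. 54 (2021), 587--625.

\bibitem{DS} P.~Diaconis and L.~Saloff-Coste, \emph{Moderate growth and random walk on finite groups}, Geom. Funct. Anal. 4 (1994), 1--36.

\bibitem{Gui} Y.~Guivarc'h, \emph{Croissance polynomiale et p\'eriodes des fonctions harmoniques}, Bull. Soc. Math. France 101 (1973), 333--379.

\bibitem{HHS} J.~Hermon, X.~Huang and J.~Salez, \emph{Cutoff for random walks on nilpotent groups}, arXiv:2610.35561.

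\bibitem{Hor} L.~H\"ormander, \emph{Hypoelliptic second order differential equations}, Acta Math. 119 (1967), 147--171.

\bibitem{Hou} R.~Hough, \emph{The local limit theorem on nilpotent Lie groups}, Probab. Theory Related Fields 174 (2019), 761--786.

\bibitem{Nas} J.~Nash, \emph{Continuity of solutions of parabolic and elliptic equations}, Amer. J. Math. 80 (1958), 931--954.

\bibitem{RS} L.~P.~Rothschild and E.~M.~Stein, \emph{Hypoelliptic differential operators and nilpotent groups}, Acta Math. 137 (1976), 247--320.

\bibitem{SZ} L.~Saloff-Coste and T.~Zheng, \emph{Random walks on nilpotent groups driven by measures supported on powers of generators}, Groups Geom. Dyn. 9 (2015), 1047--1129.

\bibitem{Sto} C.~Stone, \emph{A local limit theorem for nonlattice multi-dimensional distribution functions}, Ann. Math. Statist. 36 (1965), 546--551.

\bibitem{VSC} N.~Varopoulos, L.~Saloff-Coste and T.~Coulhon, \emph{Analysis and geometry on groups}, Cambridge University Press, 1992.

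\end{thebibliography}

\end{document}
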